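\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{Span}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weightings by Gaussian elimination]{On the weighting of
$U(\mathfrak h)$-free $\mathfrak{sl}(2)$-modules via Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grantcharov, Nguyen, and Zhao
that decomposes the weighting of a $U(\mathfrak h)$-free
$\mathfrak{sl}(2)$-module of finite rank, with central character, into
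coherent families of degree $1$. The summands are read off from the
permutation in the Bruhat decomposition of a single matrix. The proof
also shows that, for one range of parameters, this matrix must be
transposed in the original formula for the multiplicities.
\end{abstract}

\maketitle

\section*{Introduction}

Weight modules and $U(\mathfrak h)$-free modules are related by the
weighting functor $\mathcal W$, which was suggested by Mathieu and
introduced by Nilsson~\cite{Nil}. It sends a $U(\mathfrak h)$-free
module of rank $n$ to a coherent family of degree $n$ in the sense
of~\cite{Mat}. For $\mathfrak{sl}(2)$, the free modules with a central
character can be sorted by a Smith normal form~\cite{PT}. Grantcharov,
Nguyen, and Zhao~\cite{GNZ} present them as modules
$M(\alpha,\boldsymbol a,K(h))$, where $\boldsymbol a=(a_-,a_0,a_+)$
specifies the Smith form $P$ and $K(h)$ is an invertible polynomial
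matrix. Their first main result, \cite[Theorem~2.11]{GNZ}, decomposes
the weighting of this module into coherent families of degree $1$.

In this paper we give a simpler proof of that result. The argument
in~\cite{GNZ}, the only one we know of, constructs an intertwining
matrix at every weight. Its difficulty lies at the two weights where
the actions of $e$ and $f$ degenerate. There one has to solve two pairs
of singular matrix equations, starting from a basis adapted to two
subspaces. The case $a_-a_+=0$ needs a separate argument, and the case
$\alpha\le0$ is left to analogy.

We do not solve any singular equation. Since each diagonal entry of $P$
divides the next, $P^{-1}AP$ is a polynomial matrix for every upper
triangular $A$, and so is $PBP^{-1}$ for every lower triangular $B$.
Evaluating these matrices carries triangular bases across any weight,
degenerate or not. Gaussian elimination writes the matrix that connects
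the two degenerate weights as $L\Pi U$. The factor $L$ is absorbed at
one of them, the factor $U$ at the other, and the permutation $\Pi$
lists the summands. The sign of $\alpha$ and the vanishing of $a_\pm$
play no role in the construction.

The statement itself needs one correction. When
$\alpha\in\frac12\Z_{\le0}$ and $a_-,a_0,a_+$ are all positive, the
formula printed in~\cite{GNZ} fails for some $K(h)$; see
Example~\ref{ex}. It becomes true once a matrix in it is transposed.
Theorem~\ref{main} below is the original statement in all other cases,
and the corrected statement in this one.

We take from~\cite{GNZ} the matrix description of the weighting and the
propagation of bases through nondegenerate weights. Reducing to the
degenerate weights, or breaks, is a standard method for weight modules;
see Drozd, Guzner, and Ovsienko~\cite{DGO}. The factorization $L\Pi U$
is the classical Bruhat decomposition; see, e.g.,~\cite{St}. Everything
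we use is proved below.

Section~1 fixes the notation and recalls the Bruhat decomposition.
Section~2 contains the theorem, its proof, and the counterexample.

\section{Preliminaries}

\subsection{Notation and conventions}
We use a basis $e,f,h$ of $\mathfrak{sl}(2)$ with $[h,e]=e$,
$[h,f]=-f$, $[e,f]=2h$, and put $\mathfrak h=\C h$. The standard basis
of $\C^n$ is $\mathsf e_1,\dots,\mathsf e_n$, and $T^{[k,l]}$ is the
upper-left $k\times l$ corner of a matrix $T$.

Fix $\alpha\in\C$, a triple
$\boldsymbol a=(a_-,a_0,a_+)\in\Z_{\ge0}^3$ with sum $n\ge1$, and
$K(h)\in\GL_n(\C[h])$. Let
\[
p(x):=(x-\alpha+1)(x+\alpha),
\]
and write $\overline g:=-p/g$ for a monic divisor $g$ of $p$. Let
$P=\diag(p_1,\dots,p_n)$ have as its diagonal entries $a_-$ copies of
$1$, then $a_0$ copies of $x-\alpha+1$, then $a_+$ copies of $p$. Thus
\[
p_1\mid p_2\mid\dots\mid p_n,\qquad
\overline P:=\diag(\overline p_1,\dots,\overline p_n)=-pP^{-1}.
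\]

\subsection{The modules $M(\alpha,\boldsymbol a,K(h))$ and their
weightings}
The module $M=M(\alpha,\boldsymbol a,K(h))$ is the space $\C[h]^n$, on
which $h$ acts by multiplication and
\[
f\cdot m(h)=P(h)K(h)\,m(h+1),\qquad
e\cdot m(h)=K(h-1)^{-1}\overline P(h-1)\,m(h-1).
\]
Its weighting is
\[
V:=\mathcal W(M)=\bigoplus_{\lambda\in\C}V_\lambda,\qquad
V_\lambda:=M/(h-\lambda)M,
\]
with the induced maps $e:V_\lambda\to V_{\lambda+1}$ and
$f:V_{\lambda+1}\to V_\lambda$. Evaluation at $\lambda$ identifies
$V_\lambda$ with $\C^n$, and then
\begin{equation}\label{action}
f|_{V_{\lambda+1}}=P(\lambda)K(\lambda),\qquad
e|_{V_\lambda}=K(\lambda)^{-1}\overline P(\lambda).
\end{equation}
Both composites of these two maps equal the scalar $-p(\lambda)$.

\subsection{Bruhat decomposition}

\begin{lemma}\label{bruhat}
Every $T\in\GL_n(\C)$ can be written as $L\Pi U$, with $L$ lower
triangular, $\Pi$ a permutation matrix, and $U$ upper triangular.
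Moreover, $\rank T^{[k,l]}=\rank\Pi^{[k,l]}$ for all $k,l$.
\end{lemma}

\begin{proof}
Go through the rows from top to bottom. Scale the current row so that
its first nonzero entry is $1$, and use this entry to clear the entries
to its right by column operations and those below it by row operations.
The result is a permutation matrix. The row operations are lower
triangular and the column operations are upper triangular, which gives
the factorization. The ranks agree because
$T^{[k,l]}=L^{[k,k]}\Pi^{[k,l]}U^{[l,l]}$.
\end{proof}

\section{Decomposition of the weighting into coherent families}

\subsection{Families of degree one}

\begin{definition}
For a monic divisor $g$ of $p$, let $\mathcal F[g]$ be the module with
basis $\{v_\lambda:\lambda\in\C\}$ and action
\[
hv_\lambda=\lambda v_\lambda,\qquad
fv_{\lambda+1}=g(\lambda)v_\lambda,\qquad
ev_\lambda=\overline g(\lambda)v_{\lambda+1}.
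\]
The four families of~\cite{GNZ} are
\begin{align*}
\mathcal F_-(\alpha)&=\mathcal F[1],&
\mathcal F_0^+(\alpha)&=\mathcal F[x-\alpha+1],\\
\mathcal F_0^-(\alpha)&=\mathcal F[x+\alpha],&
\mathcal F_+(\alpha)&=\mathcal F[p].
\end{align*}
\end{definition}

\begin{lemma}\label{rescale}
Let $X$ be a weight module with $\dim X_\lambda=1$ for all
$\lambda\in\C$, on which $fe=-p(h)$, and let $g$ be a monic divisor of
$p$. Suppose that, at each root $\lambda$ of $p$,
\[
fX_{\lambda+1}=0\iff g(\lambda)=0,\qquad
eX_\lambda=0\iff\overline g(\lambda)=0.
\]
Then $X\simeq\mathcal F[g]$.
\end{lemma}

\begin{proof}
Choose nonzero $v_\lambda\in X_\lambda$. For every $\lambda$, the
coefficients of $fv_{\lambda+1}$ and $ev_\lambda$ have the same product
and the same vanishing pattern as $g(\lambda)$ and
$\overline g(\lambda)$. So they equal $tg(\lambda)$ and
$t^{-1}\overline g(\lambda)$ for some $t\in\C^*$. Rescaling either
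$v_\lambda$ or $v_{\lambda+1}$ makes $t=1$. Do this successively,
moving outward from one weight in each coset of $\Z$.
\end{proof}

\subsection{Triangular bases}
Call bases $(u_i)$ of $V_\lambda$ and $(w_i)$ of $V_{\lambda+1}$
\emph{linked} if $fw_i\in\C u_i$ and $eu_i\in\C w_i$ for all $i$. If
$p(\lambda)\neq0$, then any basis of either space is linked to its
image under $e$ or $f$. The next lemma holds at the roots of $p$ as
well.

\begin{lemma}\label{triangular}
Let $\lambda\in\C$. Suppose that we are given either
\begin{itemize}
\item[(a)] the basis $u_i=A\mathsf e_i$ of $V_\lambda$, where
$A\in\GL_n(\C)$ is upper triangular; or
\item[(b)] the basis $w_i=K(\lambda)^{-1}B\mathsf e_i$ of
$V_{\lambda+1}$, where $B\in\GL_n(\C)$ is lower triangular.
\end{itemize}
Then the other space has a basis such that
\begin{equation}\label{link}
fw_i=p_i(\lambda)u_i,\qquad eu_i=\overline p_i(\lambda)w_i
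\qquad(1\le i\le n).
\end{equation}
\end{lemma}

\begin{proof}
In case (a) put $B:=P^{-1}AP$, and in case (b) put $A:=PBP^{-1}$. Since
$p_i\mid p_j$ for $i\le j$, the new matrix has polynomial entries, and
its determinant is a nonzero constant. In both cases $PB=AP$, and hence
$\overline PA=B\overline P$. Evaluate these identities at $\lambda$.
By~\eqref{action}, they say that $u_i=A(\lambda)\mathsf e_i$ and
$w_i=K(\lambda)^{-1}B(\lambda)\mathsf e_i$ satisfy~\eqref{link}.
\end{proof}

\subsection{Decomposition of
$\mathcal W(M(\alpha,\boldsymbol a,K(h)))$}
Call $\alpha$ \emph{resonant} if
$\alpha\in\frac12\Z\setminus\{\frac12\}$, that is, if the roots
$\alpha-1$ and $-\alpha$ of $p$ differ by a nonzero integer. In this
case denote the roots by $r$ and $s=r+N$, where $N=|2\alpha-1|$, and
set
\[
\mathcal K:=K(r)\,P(r+1)K(r+1)\cdots P(s-1)K(s-1)\in\GL_n(\C).
\]
For $N=1$ this means $\mathcal K=K(r)$. It is the matrix
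$\mathcal K_{\alpha,\boldsymbol a,K}$ of~\cite{GNZ}. For an
$n\times n$ matrix $T$, let
\[
\boldsymbol M_{\boldsymbol a}(T):=
\big(T\mathsf e_1\;\dots\;T\mathsf e_{a_-}\;\;
\mathsf e_{a_-+a_0+1}\;\dots\;\mathsf e_n\big).
\]
Its last $a_+$ columns can be used to clear its last $a_+$ rows, so
\begin{equation}\label{corner}
\rank\boldsymbol M_{\boldsymbol a}(T)=a_++\rank T^{[a_-+a_0,\,a_-]}.
\end{equation}

\begin{theorem}\label{main}
Let $V=\mathcal W\big(M(\alpha,\boldsymbol a,K(h))\big)$.
\begin{itemize}
\item[(i)] If $\alpha$ is not resonant, or if $a_-a_+=0$, then
\[
V\simeq\mathcal F_-(\alpha)^{\oplus a_-}\oplus
\mathcal F_0^+(\alpha)^{\oplus a_0}\oplus
\mathcal F_+(\alpha)^{\oplus a_+}.
\]
\item[(ii)] If $\alpha$ is resonant, then
\[
V\simeq\mathcal F_-(\alpha)^{\oplus(a_--d)}\oplus
\mathcal F_0^+(\alpha)^{\oplus(a_0+d)}\oplus
\mathcal F_0^-(\alpha)^{\oplus d}\oplus
\mathcal F_+(\alpha)^{\oplus(a_+-d)},
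\]
where
\[
d:=a_-+a_+-\begin{cases}
\rank\boldsymbol M_{\boldsymbol a}(\mathcal K),&\alpha\ge1,\\
\rank\boldsymbol M_{\boldsymbol a}(\mathcal K^{\mathsf T}),
&\alpha\le0.
\end{cases}
\]
\end{itemize}
\end{theorem}

\begin{proof}
We choose a basis of each $V_\lambda$ so that consecutive bases are
linked. Then $V=X_1\oplus\dots\oplus X_n$, where the submodule $X_i$ is
spanned by the $i$th vectors of all these bases.

Consider a coset of $\Z$ that does not contain two distinct roots of
$p$. Let $\lambda$ be the root in it, or any of its points if there is
none. Apply Lemma~\ref{triangular}(a) at $\lambda$ with $A$ the
identity, and continue upward by $e$ and downward by $f$. If $\alpha$
is not resonant, this covers every coset, and \eqref{link} holds at
each root. Lemma~\ref{rescale} then gives $X_i\simeq\mathcal F[p_i]$,
as claimed in (i).

If $\alpha$ is resonant, the coset of $r$ and $s$ remains. Write
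$\mathcal K=L\Pi U$ as in Lemma~\ref{bruhat}, with
$\Pi\mathsf e_i=\mathsf e_{\pi(i)}$. Take the basis
$u_i=U^{-1}\mathsf e_i$ of $V_s$ and its successive images under $f$ in
$V_{s-1},\dots,V_{r+1}$. By~\eqref{action}, the basis obtained in
$V_{r+1}$ is
\[
f^{N-1}u_i=K(r)^{-1}\mathcal KU^{-1}\mathsf e_i
=K(r)^{-1}L\,\mathsf e_{\pi(i)}.
\]
So Lemma~\ref{triangular}(a) applies at $s$, and
Lemma~\ref{triangular}(b) applies at $r$ after renumbering by $\pi$.
They give linked bases of $V_{s+1}$ and $V_r$, from which we continue
upward by $e$ and downward by $f$. On $X_i$, the relations~\eqref{link}
hold with $p_i$ at $s$ and with $p_{\pi(i)}$ at $r$. Let $g_i$ be the
monic divisor of $p$ determined by
\[
g_i(s)=0\iff p_i(s)=0,\qquad g_i(r)=0\iff p_{\pi(i)}(r)=0.
\]
The roots are simple, so at each of them $\overline g$ vanishes exactly
when $g$ does not, for any monic divisor $g$. Hence
$X_i\simeq\mathcal F[g_i]$ by Lemma~\ref{rescale}.

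It remains to count. Let $k=\rank P(r)$ and $l=\rank P(s)$. Then
$g_i=1$ if and only if $\pi(i)\le k$ and $i\le l$, so the number of
such $i$ is
\[
\rank\Pi^{[k,l]}=\rank\mathcal K^{[k,l]}.
\]
The pair $(k,l)$ is $(a_-+a_0,\,a_-)$ if $\alpha\ge1$, and
$(a_-,\,a_-+a_0)$ if $\alpha\le0$. By~\eqref{corner}, the number is
$a_--d$ in both cases. At either root, as many of the $g_i$ are nonzero
as of the $p_i$, namely $a_-$ at $\alpha-1$ and $a_-+a_0$ at $-\alpha$.
Therefore $x+\alpha$ occurs $d$ times among the $g_i$, and
$x-\alpha+1$ occurs $a_0+d$ times. The other $a_+-d$ of them equal $p$.
This proves (ii). These counts are nonnegative, so
$0\le d\le\min\{a_-,a_+\}$. Thus $d=0$ when $a_-a_+=0$, which gives the
rest of (i).
\end{proof}

\begin{remark}
In \cite[Theorem~2.11]{GNZ}, the number $d$ is defined by
$\boldsymbol M_{\boldsymbol a}(\mathcal K)$ for both signs of $\alpha$.
By~\eqref{corner}, this agrees with our definition when $a_0=0$. When
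the two definitions differ, only ours is correct. Indeed,
$f^{N+1}v_{s+1}\neq0$ in $\mathcal F[g]$ only for $g=1$, so any
decomposition of the form (ii) forces
\[
d=a_--\rank\big(f^{N+1}:V_{s+1}\to V_r\big).
\]
\end{remark}

\begin{example}\label{ex}
The following check does not rely on Theorem~\ref{main}. Take
$\alpha=0$, $\boldsymbol a=(1,1,1)$, and
\[
K=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}.
\]
Then $P=\diag(1,\,x+1,\,x(x+1))$ and $\mathcal K=K$. The matrix
$\boldsymbol M_{\boldsymbol a}(K)=(\mathsf e_3\;\,\mathsf e_3)$ has
rank $1$. The untransposed formula therefore gives $d=1$ and predicts
\[
V\simeq\mathcal F_0^+(0)^{\oplus2}\oplus\mathcal F_0^-(0).
\]
On this direct sum, $f^2$ annihilates the weight space of weight $1$.
However, for $\mathsf e_3\in V_1$ we have
\[
f^2\mathsf e_3=P(-1)KP(0)K\mathsf e_3=\mathsf e_1\neq0.
\]
The correct value is $d=0$, and
$V\simeq\mathcal F_-(0)\oplus\mathcal F_0^+(0)\oplus\mathcal F_+(0)$.
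\end{example}

\end{document}
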